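# A short proof of Aoki's theorem on cup products of locally profinite sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aoki constructed a locally profinite set of cardinality $\aleph_{2n+1}$ carrying $n+1$ first cohomology classes with nonzero product. We give a simpler proof, in which no particular cocycle is constructed and no product is computed. We show that the cohomology ring of any finite $d$-dimensional simplicial complex embeds in that of a locally profinite set of cardinality $\aleph_d$. Taking a torus gives Aoki's theorem and lowers the cardinality to the optimal value $\aleph_{n+1}$, which answers a question of his.

## 1. Introduction

A *locally profinite set* is a space obtained by removing a point from a profinite set. Equivalently, it is a Hausdorff space with a basis of compact open sets. We write $Y^+=Y\cup\{\infty\}$ for the one-point compactification of $Y$. Cohomology of spaces means sheaf cohomology. We work in ZFC.

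Our subject is the main theorem of [1].

**Theorem (Aoki [1, Theorem 2.12]).** *For every $n\ge0$ there is a locally profinite set $U$ of cardinality $\aleph_{2n+1}$ with classes $\eta_0,\dots,\eta_n\in H^1(U;\mathbf F_2)$ such that $\eta_0\cdots\eta_n\ne0$.*

### Previous work

Pierce [10] showed that $\{0,1\}^{\aleph_n}$ minus a point has cohomological dimension $n$. Wiegand studied punctured products of one-point compactifications of discrete sets, and found one of cardinality $\aleph_1$ with $H^1\ne0$ (see [1, Example 2.4]). Aoki extended this to cardinality $\aleph_n$ and $H^n\neq0$, and deduced the theorem above. He remarks that any nonzero coefficient ring can be used.

From the theorem he obtained a nondescendable faithfully flat map of Boolean rings of cardinality $\aleph_\omega$. Zelich independently constructed nondescendable faithfully flat maps from tensor products of module extensions [12], and sharpened his cardinality bounds in [13].

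Aoki asked whether $\aleph_{2n+1}$ is optimal, for cardinality or for weight [1, Question 2.14]. Schachner [11] computes further cohomology groups of Wiegand's spaces and records this question as open. I know of no proof of the theorem other than Aoki's.

### What is new

**Theorem 1.** *Let $K$ be a finite simplicial complex of dimension $d\ge0$. There is a locally profinite set $U(K)$ of cardinality and weight $\aleph_d$ such that, for every ring $R$, there is an injective homomorphism of graded rings*
$$H^*(K;R)\hookrightarrow H^*(U(K);R).$$

**Corollary 2.** *Let $n\ge0$, let $\kappa\ge\aleph_{n+1}$, and let $R$ be a nonzero ring. There is a locally profinite set $U$ of cardinality and weight $\kappa$ with classes $\eta_0,\dots,\eta_n\in H^1(U;R)$ such that $\eta_0\cdots\eta_n\ne0$.*

*Proof.* The $n+1$ standard degree-one classes of the torus $T^{n+1}$ have nonzero product [7, §3.2]. Apply Theorem 1 to a triangulation of the torus. Then add $\kappa$ isolated points and extend the classes by zero. ∎

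Aoki's theorem is the case $\kappa=\aleph_{2n+1}$, $R=\mathbf F_2$. The bound $\aleph_{n+1}$ cannot be lowered (Proposition 5).

### Comparison with Aoki's proof

Aoki's proof has four stages:

1. Describe the cohomology of a punctured product of $2n+2$ one-point compactifications by a Čech complex.
2. Construct a top cocycle, and prove it nontrivial by an induction that combines a cardinality count with difference operators.
3. Introduce a second space, a product of $n+1$ punctured planks. Identify its $H^{n+1}$ with $H^{2n+1}$ of the first space, using external tensor products in the derived category.
4. Identify the cup product with the cocycle of stage 2 under this isomorphism.

We keep only the Čech complex and the cardinality count. We use one space, whose constant Čech cochains are exactly the simplicial cochains of $K$. Compatibility with products is then automatic. Injectivity follows by evaluating a cochain at finitely many suitable points.

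The coordinate cover is the one in [1, Proposition 2.5]. The count is the classical argument from Kuratowski's characterization of the alephs [8], versions of which appear in [1, Lemma 2.10] and [13, §2]. The space is a punctured polyhedral product [3]. It is analogous to the punctured spectrum of a Stanley–Reisner ring, whose Čech complex also contains the simplicial cochains, as in the proof of Hochster's formula [5, §5.3]. None of these results is assumed in the proof.

Section 2 contains the whole proof of Theorem 1. Section 3 gives complements that are not needed for Aoki's theorem.

## 2. Proof of Theorem 1

We use two textbook facts.

**(A)** A disjoint union of profinite sets has no higher cohomology. Indeed, every open cover is refined by a partition into clopen sets, so the global sections functor is exact.

**(B)** (Leray; see [6, Chapter II, §§5.4 and 6.6].) Let $(U_v)_{v\in V}$ be an open cover of a space $U$, with $V$ totally ordered. Suppose that the finite intersections $U_\sigma=\bigcap_{v\in\sigma}U_v$, for $\sigma\neq\varnothing$, have no higher cohomology. Then the ordered Čech complex computes the ring $H^*(U;R)$. Its $k$-cochains are the families of locally constant functions $f_\sigma\colon U_\sigma\to R$ with $|\sigma|=k+1$. For $\tau=\{v_0<\dots<v_k\}$, the differential and the product are
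$$(\delta f)_\tau=\sum_{i=0}^k(-1)^if_{\tau\setminus\{v_i\}},\qquad (g\smile h)_\tau=g_{\{v_0,\dots,v_p\}}\,h_{\{v_p,\dots,v_k\}},$$
where $p=\deg g$ and all functions are restricted to $U_\tau$.

### Step 1: the space

Replace $K$ by its barycentric subdivision, and regard it as a family of nonempty subsets of its vertex set $V$. Give the barycentre of an $i$-simplex the colour $i$. This defines a surjection $c\colon V\to\{0,\dots,d\}$ such that *adjacent vertices have different colours*.

For $v\in V$, let $D_v$ be a discrete set of cardinality $\aleph_{c(v)}$. For a point $x$ of the profinite set $X=\prod_{v\in V}D_v^+$, put $\operatorname{supp}x=\{v:x_v\ne\infty\}$. Define
$$U=U(K)=\{x\in X:\operatorname{supp}x\in K\}.$$

The set $\overline U=U\cup\{(\infty,\dots,\infty)\}$ is the union of the finitely many closed sets $\{x:\operatorname{supp}x\subseteq\sigma\}$, for $\sigma\in K$. So $\overline U$ is profinite and $U$ is locally profinite. The space $X$ has cardinality and weight $\aleph_d$. So does $U$, since it contains a copy of every $D_v$.

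### Step 2: the ring homomorphism

Order $V$ arbitrarily, and cover $U$ by the open sets $U_v=\{x\in U:x_v\ne\infty\}$. An intersection $U_\sigma$ is nonempty exactly when $\sigma\in K$. Fixing the coordinates in $\sigma$ partitions $U_\sigma$ into clopen subsets of $\overline U$. By (A) and (B), the Čech complex of this cover computes $H^*(U;R)$.

Call a cochain *constant* if each of its component functions is constant. By the formulas in (B), the constant cochains form the simplicial cochain complex of $K$, with its usual cup product. Their inclusion induces a homomorphism of graded rings
$$H^*(K;R)\to H^*(U;R).$$

### Step 3: injectivity

In degree $0$ there are no nonzero coboundaries, so injectivity is clear. Let $z$ be a constant cochain of degree $k\ge1$, and suppose that $z=\delta f$ for a Čech cochain $f$. We must find a constant cochain $b$ with $z=\delta b$.

For $a\in\prod_vD_v$ and $\sigma\in K$, let $a^\sigma\in U_\sigma$ be the point that agrees with $a$ on $\sigma$ and equals $\infty$ elsewhere.

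**Claim.** *There is $a\in\prod_vD_v$ such that*
$$f_\sigma(a^{\sigma\cup\{v\}})=f_\sigma(a^\sigma)\tag{$*$}$$
*whenever $\sigma$ is a $(k-1)$-simplex and $\sigma\cup\{v\}$ is a $k$-simplex of $K$.*

*Proof of the claim.* Fix such $\sigma$ and $v$, and fix the tuple $y=(a_w)_{w\in\sigma}$. As $a_v$ tends to $\infty$ in $D_v^+$, the point $a^{\sigma\cup\{v\}}$ tends to $a^\sigma$ in $U_\sigma$. Since $f_\sigma$ is locally constant, $(*)$ fails only for $a_v$ in a finite set $E(\sigma,v,y)\subset D_v$.

Choose the coordinates $a_v$ one at a time, from the highest colour to the lowest. When we reach $v$, consider all the sets $E(\sigma,v,y)$ for which $y$ agrees with the choices already made. An untreated vertex of such a $\sigma$ has colour at most $c(v)$. It is adjacent to $v$, so its colour is strictly less than $c(v)$.

Hence there are fewer than $\aleph_{c(v)}$ pairs $(\sigma,y)$ to consider (finitely many if $c(v)=0$). The corresponding finite sets cannot cover $D_v$, so we may choose $a_v$ outside all of them. Whatever is chosen later, the final tuple $(a_w)_{w\in\sigma}$ is one of the tuples $y$ considered. Thus $(*)$ holds, proving the claim.

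Define a constant cochain by $b_\sigma=f_\sigma(a^\sigma)$. For each simplex $\tau=\{v_0<\dots<v_k\}$, evaluate $z=\delta f$ at the point $a^\tau$ and apply $(*)$:
$$z_\tau=\sum_{i=0}^k(-1)^if_{\tau\setminus\{v_i\}}(a^\tau)=\sum_{i=0}^k(-1)^ib_{\tau\setminus\{v_i\}}=(\delta b)_\tau .$$
So $z=\delta b$. This proves Theorem 1, and with it Aoki's theorem. ∎

## 3. Complements

Theorem 1 for the sphere $S^n$ recovers Aoki's result that $H^n(U;\mathbf F_2)\ne0$ for some locally profinite $U$ of cardinality $\aleph_n$. We next recover the two statements in the abstract of [1], and then prove optimality.

### Cardinality $\aleph_\omega$

Part (a) below is Aoki's. Part (b) strengthens the conclusion to a single class that is not nilpotent.

**Corollary 3.** *There are locally profinite sets $U$ and $P$, each of cardinality and weight $\aleph_\omega$, with the following properties.*

*(a) For every nonzero ring $R$ there are $\eta_0,\eta_1,\ldots\in H^1(U;R)$ such that every finite product of these classes with distinct indices is nonzero.*

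*(b) There is $\eta\in H^1(P;\mathbf F_2)$ with $\eta^m\ne0$ for all $m$.*

*Proof.* Choose triangulations of the tori and the real projective spaces, and put
$$U=\coprod_{m\ge1}U(T^m),\qquad P=\coprod_{m\ge1}U(\mathbf{RP}^m).$$
In each degree, the cohomology of a disjoint union is the product of the cohomologies of its pieces.

For (a), number the standard classes of $T^m$ from $0$ to $m-1$. On $U(T^m)$, let $\eta_i$ be the image of the $i$th class if $i<m$, and zero otherwise. A product with distinct indices is nonzero on $U(T^m)$ once $m$ exceeds all the indices.

For (b), recall that $H^*(\mathbf{RP}^m;\mathbf F_2)=\mathbf F_2[t]/(t^{m+1})$ with $\deg t=1$ [7, §3.2]. Let $\eta$ be the image of $t$ on each piece. Then $\eta^m$ is nonzero on the $m$th piece. ∎

### A nondescendable faithfully flat map

A map $B\to B'$ of commutative rings is *descendable* if the canonical morphism $\varphi\colon\operatorname{fib}(B\to B')\to B$ in the derived category $D(B)$ satisfies $\varphi^{\otimes m}=0$ for some $m$ (see [9] and [4, Definition 11.18]).

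Aoki passes from cohomology classes to rings through de Jong's deformed symmetric algebra and its Boolean quotient [1, Propositions 3.13 and 3.14]. With Corollary 3(b), a double covering suffices.

**Corollary 4 (Aoki).** *There is a faithfully flat map $B\to B'$ of Boolean rings of cardinality $\aleph_\omega$ that is not descendable.*

*Proof.* Let $\pi\colon Q\to P$ be the double covering classified by $\eta$. Like $P$, the space $Q$ is locally profinite of weight $\aleph_\omega$. Since $\pi$ is proper, it extends to a continuous surjection $Q^+\to P^+$ of profinite sets. Take the induced map on rings of locally constant functions,
$$B=C(P^+;\mathbf F_2)\longrightarrow B'=C(Q^+;\mathbf F_2).$$
Both rings have cardinality $\aleph_\omega$, and their spectra are $P^+$ and $Q^+$. Every $B$-module is flat, because every local ring of $B$ is $\mathbf F_2$. The map is surjective on spectra, so it is faithfully flat.

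Send a $B$-module to its associated sheaf on $\operatorname{Spec}B=P^+$, and restrict to $P$. This functor is exact and preserves tensor products, so it induces a tensor functor of derived categories. It takes $B\to B'$ to the first map of the exact sequence
$$0\to\mathbf F_2\to\pi_*\mathbf F_2\xrightarrow{\ \mathrm{tr}\ }\mathbf F_2\to0,$$
where $\mathrm{tr}$ sums over the two sheets.

The local sections of trace $1$ are the indicator functions of the images of local sections of $\pi$. The class of this extension is therefore $\eta$. So the functor takes $\varphi$ to $\eta\colon\mathbf F_2[-1]\to\mathbf F_2$, and it takes $\varphi^{\otimes m}$ to $\eta^m\ne0$. Hence $\varphi^{\otimes m}\ne0$ for all $m$. ∎

### Optimality

The following vanishing bound is classical (compare [1, §3.1]). We include a proof for completeness.

**Proposition 5.** *Let $m\geq 0$ be an integer. If a locally profinite set $U$ has cardinality or weight at most $\aleph_m$, then $H^k(U;R)=0$ for all $k>m$ and all rings $R$.*

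*Proof.* Abelian sheaves on the profinite set $U^+$ are equivalent to modules over $C(U^+;\mathbf Z)$ [10]. We may therefore use Auslander's lemma [2, Proposition 3]: if a module is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have projective dimension at most $m$, then it has projective dimension at most $m$.

For an open set $W\subseteq U^+$, let $\mathbf Z_W$ be the constant sheaf on $W$ extended by zero. Then $\operatorname{Ext}^k(\mathbf Z_W,F)=H^k(W;F)$ for every abelian sheaf $F$ on $U^+$. Under either hypothesis, $U$ is a union of at most $\aleph_m$ compact open sets. It suffices to show that $\mathbf Z_W$ has projective dimension at most $m$ for every such union $W$. We use induction on $m$.

If $m=0$, the compact open sets can be made disjoint, and (A) applies. If $m>0$, write $W=\bigcup_{\alpha<\omega_m}C_\alpha$ with each $C_\alpha$ compact open, and put $W_\beta=\bigcup_{\alpha<\beta}C_\alpha$ for $\beta<\omega_m$. The sheaves $\mathbf Z_{W_\beta}$ form a continuous chain with union $\mathbf Z_W$. By induction each has projective dimension at most $m-1$. The successive quotients therefore have projective dimension at most $m$, and Auslander's lemma finishes the proof. ∎

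By Corollary 2 and Proposition 5, the least cardinality of a locally profinite set carrying a nonzero product of $n+1$ degree-one classes is exactly $\aleph_{n+1}$. The same holds for the least weight. This answers [1, Question 2.14]: the bound $\aleph_{2n+1}$ is optimal only for $n=0$.

## References

[1] K. Aoki, *On cohomology of locally profinite sets*, arXiv:2411.05995 (2024).

[2] M. Auslander, *On the dimension of modules and algebras (III). Global dimension*, Nagoya Math. J. 9 (1955), 67–77.

[3] A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010), 1634–1668.

[4] B. Bhatt and P. Scholze, *Projectivity of the Witt vector affine Grassmannian*, Invent. Math. 209 (2017), 329–423.

[5] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

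[6] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.

[7] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[8] C. Kuratowski, *Sur une caractérisation des alephs*, Fund. Math. 38 (1951), 14–17.

[9] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016), 403–541.

[10] R. S. Pierce, *Modules over commutative regular rings*, Mem. Amer. Math. Soc. 70 (1967).

[11] M. Schachner, *Computational techniques for sheaf cohomology of locally profinite sets*, arXiv:2602.02976 (2026).

[12] I. Zelich, *Faithfully flat ring maps are not descendable*, arXiv:2405.08124 (2024).

[13] I. Zelich, *Indivisible sequences and descendability*, arXiv:2411.19944 (2024).
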